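\documentclass[12pt,leqno]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\iCs}{\mathbf{I}\,{}_\infty\mathsf{Cs}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\QED}{\hfill\mbox{$\Box$}\bigskip}

\begin{document}

\title{Counting varieties of cylindric algebras\\ with increasing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Representable cylindric algebras are the algebras of relations that
correspond to first order logic. Andr\'eka and N\'emeti proved that
in every infinite dimension $\alpha$ there are $2^{|\alpha|}$
varieties of them, even if only set algebras with infinite bases are
admitted. This answered Problem 4.2 of Henkin, Monk and Tarski. We
give a short elementary proof of their theorem. The algebra we use is
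generated by the set of those increasing sequences in a two-coloured
dense linear order which have an even number of red terms. All that
we need to know about its elements comes from one back-and-forth
step.
\end{abstract}

\section{Introduction}

A first order formula, evaluated in a model, determines a set of
sequences. The connectives act on these sets as Boolean operations,
the quantifier $\exists v_i$ forms cylinders along the $i$th axis,
and the formulas $v_i=v_j$ give diagonal hyperplanes. Tarski's
cylindric set algebras are the algebras of sets with these
operations. With $\alpha$ variables, they generate the variety
$\RCA_\alpha$ of representable cylindric algebras. The number of
subvarieties of $\RCA_\alpha$ measures how much equations can say
about the definable relations of a model.

Let $\alpha$ be infinite. Henkin, Monk and Tarski showed that this
number is at least $2^\omega$ \cite[Thm.4.1.24]{HMTII}, and they
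asked whether it is $2^{|\alpha|}$ for uncountable $\alpha$
\cite[Problem 4.2]{HMTII}. The question was raised again in
\cite{N87}. The difficulty is that, up to renaming of indices, there
are only countably many equations. So one needs representable
algebras in which an equation holds while a renamed copy of it fails.
Andr\'eka and N\'emeti \cite{AN} constructed such algebras and
answered the question affirmatively. We know of no other proof in the
literature.

The proof given here keeps their plan, which is to show that many
renamed copies of a single equation are independent. It also takes
two central ideas from \cite{AN}. One is to generate the algebra by
half of a relation, cut by a parity condition that every
cylindrification erases. The other is to use a dense order, and to
get a contradiction from two of its points that no parameter
separates. Splitting of relations is an older technique, see
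\cite[2.6.12]{HMTI} and \cite{A97}.

The simplification comes from changing both the algebra and the
equation. In \cite{AN} three coordinates of the generator range over
the rationals and the others over disjoint two-element sets. The
algebra is analysed by showing that the relation to be cut is an
atom, by deriving a normal form for the elements, and by studying a
group of permutations of the base. Here all coordinates range over
one dense order and are treated alike. What tells the indices apart
is an ordering of the index set, and the equation detects whether
three indices are consecutive in it. The analysis of the algebra then
shrinks to the extension step of the classical back-and-forth
argument for dense orders. The equation of \cite{AN} describes a
linear order and a cut that is invisible in three directions. Ours
needs only an irreflexive relation equal to its own relative square,
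and a cut in one direction, so its meaning can be read off in a few
lines. Weak set algebras and automorphisms are not used.

The next subsection fixes notation. Section~\ref{main-sec} contains
the theorem and its complete proof.

\subsection{Background}

Our notation is essentially that of \cite{HMTI, HMTII}. The set of
functions from $\alpha$ to $U$ is ${}^\alpha U$. For $s\in{}^\alpha
U$, the sequence $s(i/u)$ has value $u$ at $i$ and agrees with $s$
elsewhere. For $x\subseteq{}^\alpha U$ and $i,j\in\alpha$ put
\[
 c_ix := \{ s : s(i/u)\in x\text{ for some }u\in U\},\qquad
 d_{ij} := \{ s : s_i=s_j\}.
\]
A \emph{cylindric set algebra with base $U$} is a Boolean algebra of
subsets of ${}^\alpha U$ that is closed under all $c_i$ and contains
all $d_{ij}$, these being taken as additional operations. We write
$+$, $\cdot$, $-$, $\oplus$ for union, intersection, difference and
symmetric difference. An inequality $a\le b$ stands for the equation
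$a\cdot b=a$.

Up to isomorphism, $\RCA_\alpha$ consists of the subdirect products
of cylindric set algebras, and its subclass $\iCs_\alpha$ consists of
the cylindric set algebras with infinite base, the one-element
algebra being counted among them. For infinite $\alpha$ both classes
are varieties, that is, they are definable by equations
\cite[sec.3.1]{HMTII}. This fact is presupposed by the statement of
the theorem, and it is the only result we quote.

\section{Counting the subvarieties of $\RCA_\alpha$}\label{main-sec}

From now on $\alpha$ is an arbitrary infinite ordinal.

\begin{thm}\label{main-thm}{\rm (Andr\'eka and N\'emeti
\cite[Thm.2.1]{AN})} Each of $\RCA_\alpha$ and $\iCs_\alpha$ has
exactly $2^{|\alpha|}$ subvarieties.
\end{thm}

\noindent The language has $|\alpha|$ equations, which gives the
upper bound. For the lower bound we define algebras
$\Aa_k\in\iCs_\alpha$ and equations $e_l$, for $2\le k,l<\alpha$,
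such that $e_l$ fails in $\Aa_k$ exactly when $l=k$. The algebras are
treated in subsections~\ref{const-sec} and~\ref{elem-sec}, the
equations in subsection~\ref{eq-sec}, and the two are put together in
subsection~\ref{check-sec}.

\subsection{Construction of the algebras $\Aa_k$}\label{const-sec}

Order $U:=\alpha\times\mathbb{Q}$ lexicographically, comparing first
coordinates first. This is a dense linear order $<$ without
endpoints. Call $(\beta,q)\in U$ \emph{red} if $q$ is not a dyadic
rational. Every nonempty open interval of $U$ contains both red and
non-red points.

Fix $k$ with $2\le k<\alpha$. Choose a bijection
$p:\alpha\to\alpha\times\mathbb{Z}$ such that
\[ p_0=(0,0),\qquad p_k=(0,1),\qquad p_1=(0,2), \]
and reorder the indices by letting $i\lhd j$ iff $p_i<p_j$. In this
order every index has two \emph{neighbours}, an immediate predecessor
and an immediate successor. The neighbours of $k$ are $0$ and $1$.
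Call $s\in{}^\alpha U$ \emph{increasing} if $i\lhd j$ implies
$s_i<s_j$. Let
\begin{align*}
 T &:= \{ s\in{}^\alpha U : s\text{ is increasing and has finitely many red terms}\},\\
 g &:= \{ s\in T : s\text{ has an even number of red terms}\}.
\end{align*}
We define $\Aa_k$ to be the cylindric set algebra with base $U$
generated by $g$. As $U$ is infinite, $\Aa_k\in\iCs_\alpha$.

\subsection{What the elements of $\Aa_k$ can distinguish}\label{elem-sec}

Given a finite $\Delta\subseteq\alpha$, let $\Delta^+$ be the finite
set consisting of the members of $\Delta$ and their neighbours. We
define two equivalence relations on ${}^\alpha U$, both depending on
$\Delta$:
\begin{align*}
 s\approx z\quad&\text{iff}\quad s,z\text{ agree outside }\Delta,\text{ and }
   (s_i<s_j\Leftrightarrow z_i<z_j)\text{ for }i,j\in\Delta^+,\\
 s\sim z\quad&\text{iff}\quad s\approx z\text{ and }(s\in g\Leftrightarrow z\in g).
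\end{align*}
Note that $T$ is a union of $\approx$-classes. For let $s\in T$ and
$s\approx z$. Then $z$ has finitely many red terms, and it is
increasing both on $\Delta^+$ and on $\alpha-\Delta$. Any pair of
indices not covered by this has one member in $\Delta$ and the other
outside $\Delta^+$, so some member of $\Delta^+-\Delta$ lies
$\lhd$-between them. Hence $z$ is increasing.

\begin{lem}\label{elem-lem}
Let $x\in\Aa_k$, and let the finite set $\Delta$ contain all indices
of some term that expresses $x$ from $g$. Then $x$ is a union of
$\sim$-classes, and $c_ix$ is a union of $\approx$-classes for every
$i\in\Delta$.
\end{lem}

\noindent{\bf Proof.} We first show that
\begin{equation}\label{forth-eq}
 \text{if $s\approx z$, $i\in\Delta$ and $u\in U$, then
 $s(i/u)\sim z(i/v)$ for some $v\in U$.}
\end{equation}
If $u=s_j$ for some $j\in\Delta^+-\{i\}$, take $v=z_j$. Then
$s(i/u)\approx z(i/v)$, and neither sequence is in $g$, since both
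have a repeated term. Otherwise $u$ lies in one of the open intervals
into which the points $s_j$, $j\in\Delta^+-\{i\}$, divide $U$. The
corresponding interval determined by the points $z_j$ is nonempty,
and every $v$ in it gives $s(i/u)\approx z(i/v)$. If $s(i/u)\notin
T$, then $z(i/v)\notin T$, so any such $v$ will do. If $s(i/u)\in T$,
then $z(i/v)\in T$, and we choose the colour of $v$ so that the
numbers of red terms in the two sequences have the same parity. This
proves \eqref{forth-eq}.

The unions of $\sim$-classes form a Boolean algebra that contains $g$
and $d_{ij}$ for $i,j\in\Delta$. If $y$ is such a union and
$i\in\Delta$, then by \eqref{forth-eq} $c_iy$ is a union of
$\approx$-classes, and therefore of $\sim$-classes too. Both
assertions follow by induction on the term. \QED

\subsection{The equations $e_l$}\label{eq-sec}

Let $2\le l<\alpha$. Define two terms in the variable $x$,
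\[
 \rho := c_lx-d_{01},\qquad
 \mu := c_1(d_{1l}\cdot\rho)\cdot c_0(d_{0l}\cdot\rho).
\]
Thus $c_l\mu$ is the usual cylindric term for the relative product of
$\rho$ with itself. The equation $e_l$ is
\[
 \rho\ \le\ c_0c_1\Bigl(\bigl(\rho\oplus c_l(\mu\cdot x)\bigr)
                      +\bigl(\rho\oplus c_l(\mu-x)\bigr)\Bigr).
\]
To state its meaning, let $x\subseteq{}^\alpha U$ and $s\in{}^\alpha
U$. Write $s[u,v,w]$ for the sequence obtained from $s$ by putting
$u,v,w$ at the places $0,l,1$, respectively. Define a binary relation
$\prec$ on $U$, depending on $x$, $s$ and $l$, by
\[
 u\prec w\quad\text{iff}\quad u\ne w\text{ and }s[u,v,w]\in x\text{ for some }v.
\]

\begin{lem}\label{meaning-lem}
The equation $e_l$ fails at $x$ iff there is an $s$ such that
$s_0\prec s_1$ and the following are equivalent for all $u,w\in U$.
\begin{itemize}
\item[\rm(a)] $u\prec w$.
\item[\rm(b)] There is a $v$ with $u\prec v\prec w$ and $s[u,v,w]\in x$.
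\item[\rm(c)] There is a $v$ with $u\prec v\prec w$ and $s[u,v,w]\notin x$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} By definition, $s[u,v,w]\in\rho$ iff $u\prec
w$. Further, $s[u,v,w]\in\mu$ iff both $s[u,v,v]$ and $s[v,v,w]$ are
in $\rho$, that is, iff $u\prec v\prec w$. So (a), (b), (c) say that
$s(0/u)(1/w)$ belongs to $\rho$, $c_l(\mu\cdot x)$, $c_l(\mu-x)$,
respectively. Hence they are equivalent for all $u,w$ iff $s$ is not
in the right side of $e_l$. Finally, $s$ is in the left side iff
$s_0\prec s_1$. \QED

\subsection{Checking the equations in $\Aa_k$}\label{check-sec}

\begin{lem}\label{fail-lem}
$\Aa_k\not\models e_k$.
\end{lem}

\noindent{\bf Proof.} We apply Lemma~\ref{meaning-lem} with $l=k$,
$x=g$ and $s=p$. Let $J$ be the open interval of $U$ with endpoints
$(0,-1)$ and $(0,3)$. Then $p[u,v,w]\in T$ iff $u,v,w\in J$ and
$u<v<w$. Given $u<w$ in $J$, there are points $v$ of both colours
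between them. For one colour $p[u,v,w]$ is in $g$, and for the other
it is not. Thus $\prec$ is the restriction of $<$ to $J$, we have
$p_0\prec p_1$, and (a), (b), (c) are equivalent. \QED

\begin{lem}\label{hold-lem}
$\Aa_k\models e_l$ whenever $l\ne k$.
\end{lem}

\noindent{\bf Proof.} Suppose that $e_l$ fails at $x\in\Aa_k$, and
take $s$ as in Lemma~\ref{meaning-lem}. The relation $\prec$ is
nonempty and irreflexive. It is transitive, because $u\prec v\prec w$
yields (b) or (c), and hence (a). It is dense, because (a) implies
(b). So there are arbitrarily long finite $\prec$-chains.

Choose $\Delta$ for $x$ as in Lemma~\ref{elem-lem}, with
$0,1,k,l\in\Delta$, and let $F:=\{s_i : i\in\Delta^+\}$. This finite
set divides the rest of $U$ into finitely many open intervals. A long
enough chain has two members $u\prec w$ in the same interval. Fix
such $u,w$ and put
\[ M := \{ v : u\prec v\prec w\}. \]

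We claim that every $v\in M$ lies strictly between $u$ and $w$ in the
order $<$. If $v\in M$ does not, then, as $v\ne u,w$, the points $u$
and $w$ are on the same side of each member of $F\cup\{v\}$. Hence
$s[u,v,v]\approx s[w,v,v]$. The first of these sequences is in $c_lx$
because $u\prec v$, so the second is in $c_lx$ by
Lemma~\ref{elem-lem}. This gives $w\prec v\prec w$, which is
impossible. The claim is proved.

Consequently the sequences $s[u,v,w]$, $v\in M$, are all
$\approx$-equivalent. Since $l\ne k$, their values at the places
$0\lhd k\lhd 1$ are $u,s_k,w$. But $s_k\in F$, so $u<s_k<w$ is false,
and none of these sequences is in $g$. They are therefore all
$\sim$-equivalent, and by Lemma~\ref{elem-lem} $x$ contains all or
none of them. So one of (b), (c) is false for $u,w$, although (a) is
true. This is a contradiction. \QED

\noindent{\bf Proof of Theorem~\ref{main-thm}.} For
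$H\subseteq\alpha-\{0,1\}$ let $\V_H$ be the subvariety of
$\iCs_\alpha$ defined by $\{e_l : l\in H\}$. By Lemmas~\ref{fail-lem}
and~\ref{hold-lem}, $\Aa_k\in\V_H$ iff $k\notin H$. So the $\V_H$ are
$2^{|\alpha|}$ distinct subvarieties of $\iCs_\alpha$, and hence of
$\RCA_\alpha$. This matches the upper bound. \QED

We end by noting that the same proof gives a little more.

\begin{rem}{\rm
Renaming the operations of a single one-generated set algebra already
produces $2^{|\alpha|}$ equational theories. The construction in
subsection~\ref{const-sec} makes sense for any bijection
$p:\alpha\to\alpha\times\mathbb{Z}$, and up to isomorphism the
resulting algebras $\Aa(p)$ differ only by a permutation of the
indices. Let $e_{ilj}$ be our equation with the distinct indices
$i,l,j$ in the roles of $0,l,1$. If $i\lhd k\lhd j$ are consecutive,
then the proofs of Lemmas~\ref{fail-lem} and~\ref{hold-lem} show that
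$e_{ilj}$ holds in $\Aa(p)$ iff $l\ne k$. Now fix $p$, and for
$H\subseteq\alpha$ obtain $p^H$ from $p$ by exchanging the values
$(\beta,1)$ and $(\beta,3)$ for all $\beta\in H$. If $p$ maps $i,l,j$
to $(\beta,0),(\beta,1),(\beta,2)$, then $\Aa(p^H)\models e_{ilj}$
iff $\beta\in H$. So the algebras $\Aa(p^H)$ generate pairwise
distinct varieties.}
\end{rem}

\end{document}
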